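# Matrix exceptional polynomials from Darboux transformations of arbitrary order: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a Darboux transformation of arbitrary order takes matrix orthogonal polynomials to an orthogonal system. The seeds may have matrix eigenvalues. Regularity of the new weight, finiteness of its moments and completeness of the polynomial eigenfunctions are proved rather than assumed. As applications we obtain a matrix Krein–Adler theorem and exceptional Laguerre families of every size that do not decompose into smaller ones.

## 1. Introduction

**Known results.** Let $P_n$ be the monic orthogonal polynomials of an $N\times N$ weight $W$, with squared norms $H_n$. Suppose $P_nT=\Gamma_nP_n$ for a symmetric second-order operator $T$.

Koelink, Morey and Román [KMR, Theorem 5.1] perform one Darboux step, using a seed with a scalar eigenvalue $\lambda$. They prove that the resulting polynomials $\widehat P_n$ are eigenfunctions of a second-order operator and are orthogonal for a weight $\widehat W$, with norms $H_n(\lambda-\Gamma_n)^*$. They assume that:

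- $\widehat W$ is positive definite and has finite moments;
- polynomials are dense in $L^2(W)$ and $L^2(\widehat W)$;
- $T$ is essentially self-adjoint;
- several mapping and boundary conditions hold.

Completeness is reduced to a condition on the point spectrum of a self-adjoint extension [KMR, Proposition 5.3]. Their Laguerre example is conjugate to a direct sum of scalar operators [KMR, §6 and Remark 9.3].

Bono Parisi, Durán and Zurrián [BDZ] allow matrix eigenvalues. They prove formal orthogonality for one step and work out examples, including a two-step example of size $2\times2$. They point out that positivity and finiteness of moments must be settled family by family. They pose two open problems: how to perform arbitrarily many steps, and how to choose arbitrarily many seeds without creating singularities.

For $N=1$, criteria in terms of positivity of the formal norms are known for Hermite polynomials [K, A] and Laguerre polynomials [D, DP]. One is announced for Jacobi polynomials in [GGM]. The algebraic theory of higher-order matrix intertwiners is in [EGR, GV].

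**What is new.**

1. Theorem 1 gives a necessary and sufficient condition for orthogonality, for every order $k$ and size $N$. It contains [KMR, Theorem 5.1], and it needs no assumption on intermediate steps.
2. Whenever the $\widehat P_n$ are orthogonal, they become complete after adding at most $kN$ explicit polynomial eigenfunctions. This strengthens [KMR] already for $k=1$.
3. For a large class of seeds, which includes all polynomial seeds and those of [KMR], the criterion reduces to nonnegativity of the formal norms, under a mild condition on finite endpoints (Theorem 2). Theorems 1 and 2 answer the two problems of [BDZ] for positive smooth weights.
4. The construction is exhaustive among differential transformations with invertible leading coefficient (Theorem 3).
5. For every $N\ge2$ and $k\ge2$ there are continuous families that no rational gauge transformation decomposes (Theorem 8).

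We do not treat the signed weights or point masses that also appear in [BDZ].

Two known ideas are used. Factoring a symmetric operator along a Lagrangian subspace of its kernel is classical; see [CY] for its use with Darboux transformations. Proving completeness by finding an ideal inside the span is the scalar method of [D, GUGM].

## 2. Setting and main results

Vectors are rows, and $\mathcal P=\mathbb C[x]^N$. An operator $L=\sum\partial^jL_j$ acts from the right, $fL=\sum f^{(j)}L_j$, so in a product the left factor acts first. A *weight* on $I=(a,b)$ is a continuous positive definite matrix function with finite moments. We write $\langle f,g\rangle_W=\int_I fWg^*\,dx$.

Regard $L$ as going from $L^2(W_1)$ to $L^2(W_2)$. Its formal adjoint and its concomitant are
$$gL^\dagger=\sum_j(-1)^j(gW_2L_j^*)^{(j)}W_1^{-1},\qquad \{f,g\}_L=\sum_j\sum_{0\le i<j}(-1)^if^{(j-1-i)}(L_jW_2g^*)^{(i)}.$$
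They satisfy
$$(fL)W_2g^*-fW_1(gL^\dagger)^*=\{f,g\}_L',\tag{1}$$
$$\{f,g\}_{LM}=\{fL,g\}_M+\{f,gM^\dagger\}_L.\tag{2}$$
Identity (2) holds because both sides are local in $f$ and have the same derivative.

Let $\mathcal D(W)$ be the algebra of operators $D$ with polynomial coefficients such that $P_nD=\Lambda_nP_n$ for some constant matrices $\Lambda_n$. Call $D$ *symmetric* if $D^\dagger=D$ and $\langle pD,q\rangle_W=\langle p,qD\rangle_W$ for $p,q\in\mathcal P$.

**Definition.** A *Darboux datum of order* $k\ge1$ is a triple $(W,D,K)$ with the following properties.

- **(i)** $W$ is a $C^{2k}$ weight, $D=\sum_{j\le2k}\partial^jF_j\in\mathcal D(W)$ is symmetric, and $R:=(-1)^kF_{2k}W$ is positive definite on $I$.
- **(ii)** $K$ is a $kN$-dimensional space of solutions of $fD=0$ on $I$, called *seeds*, and $\{f,g\}_D=0$ for $f,g\in K$.
- **(iii)** Let the rows of $\phi$ be a basis of $K$, and put $\Phi=(\phi,\phi',\dots,\phi^{(k-1)})$. Then $\Phi^{-1}\phi^{(k)}$ is rational.

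By Lemma 5, (i) and (ii) already imply $\det\Phi\not\equiv0$. The setting of [KMR] is $k=1$ and $D=\lambda-T$.

Let $A=\sum_{j\le k}\partial^ja_j$ be the operator with $a_k=\mathbf 1$ and $\phi A=0$. Thus $a_0,\dots,a_{k-1}$ are the blocks of $-\Phi^{-1}\phi^{(k)}$. We regard $A$ as going from $L^2(W)$ to $L^2(R)$ and put $B=A^\dagger$. Lemma 5 shows that $B$ is rational and $D=AB$.

A *gauge* is a matrix polynomial $\Upsilon$ with $\det\Upsilon\not\equiv0$ such that every $a_j\Upsilon$ is a polynomial. Put
$$\widehat P_n=P_nA\Upsilon,\qquad \widehat W=\Upsilon^{-1}R(\Upsilon^{-1})^*.$$
The rows of $a_0,\dots,a_k$ generate a $\mathbb C[x]$-module $\mathcal M$ with $\mathcal P\subset\mathcal M\subset\mathbb C(x)^N$. It is free of rank $N$. Taking a basis of $\mathcal M$ as the rows of $\Upsilon^{-1}$ gives a gauge, which we call *minimal*.

### The three conditions

Call a nonzero real polynomial $\eta$ *good* if all $\eta a_j$ are polynomials and
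$$vB\in\mathcal P,\qquad \int_I(pA)Rv^*\,dx=\langle p,vB\rangle_W\qquad(p\in\mathcal P,\ v\in\eta\mathcal P).\tag{3}$$
Let $\eta_0\ne0$ be a real polynomial vanishing at the poles of $A$ and at the finite endpoints. All high powers of $\eta_0$ are good (end of §3), and nonzero real multiples of a good polynomial are good. Fix a good $\eta$.

Since $D$ is symmetric on each of the mutually orthogonal spaces $\mathbb C^NP_n$, we have the orthogonal decomposition $\mathcal P=(\ker D\cap\mathcal P)\oplus\mathcal PD$.

Suppose that $\ker D\cap\mathcal P\subset K$. For $v\in\eta\mathcal P$, (3) shows that $vB\perp\ker D\cap\mathcal P$. Hence $vB=p_vD$ for some $p_v\in\mathcal P$. Define
$$e_v=v-p_vA,\qquad \mathcal E=\{e_v:v\in\eta\mathcal P\},$$
$$\delta(e_v,e_w)=\langle v,w\rangle_R-\langle p_vD,p_w\rangle_W=\int_Ie_vRw^*\,dx.\tag{4}$$
The function $e_v$ does not depend on the choice of $p_v$. The second equality in (4) follows from (3). The middle expression is Hermitian, and the last depends on $v$ only through $e_v$, so $\delta$ is a well-defined Hermitian form on $\mathcal E$.

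Since $e_vB=0$, we have $\dim\mathcal E\le kN$. Thus $\delta$ is a matrix of size at most $kN$, computed from finitely many moments of $W$.

The conditions are:

- **(P)** All eigenvalues of all $\Lambda_n$ are nonnegative. Equivalently, $\langle pD,p\rangle_W\ge0$ on $\mathcal P$.
- **(E)** $\ker D\cap\mathcal P\subset K$ and $\delta\ge0$.
- **(B)** For all $p,q\in\mathcal P$, the function $\{p,qA\}_A$ has the same finite limit at $a$ and at $b$.

Call an endpoint $e$ *tame* in each of the following cases:

- $e$ is infinite;
- near $e$, $W$ is a finite sum of terms $|x-e|^\gamma h(x)$, with $\gamma\in\mathbb R\setminus\mathbb Z$ and $h$ meromorphic at $e$;
- $k=1$ and $W$ is meromorphic at $e$.

**Theorem 1.** *Let $(W,D,K)$ be a Darboux datum and $\Upsilon$ a gauge.*

**(a)** *The $\widehat P_n$ are square integrable and mutually orthogonal for $\widehat W$ if and only if* (P), (E) *and* (B) *hold. If both endpoints are tame, then* (B) *can be omitted, and square integrability alone implies orthogonality.*

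*Assume now that these equivalent conditions hold.*

**(b)** *$\det\Phi$ has no zero in $I$. For a minimal gauge, $\widehat W$ is a real-analytic weight on $I$. For every gauge,*
$$\langle\widehat P_n,\widehat P_m\rangle_{\widehat W}=\delta_{nm}H_n\Lambda_n^*.$$

**(c)** *The orthogonal complement in $L^2(\widehat W)$ of the rows of the $\widehat P_n$ is $\mathcal E\Upsilon$. It consists of polynomials and has dimension at most $kN$. The space $\widehat{\mathcal U}$ spanned by these rows and $\mathcal E\Upsilon$ has finite codimension in $\mathcal P$.*

**(d)** *Let $T\in\mathcal D(W)$ be symmetric and commute with $D$, and write $P_nT=\Gamma_nP_n$. Suppose $\phi T=\Theta\phi$ for some constant matrix $\Theta$. Then there is a rational operator $\widehat T$, of the same order as $T$, with $\widehat P_n\widehat T=\Gamma_n\widehat P_n$. It preserves $\widehat{\mathcal U}$ and $\mathcal E\Upsilon$ and is essentially self-adjoint on $\widehat{\mathcal U}$. The space $L^2(\widehat W)$ has an orthonormal basis of polynomial eigenfunctions of $\widehat T$.*

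Condition (E) cannot be dropped. For $W=e^{-x^2}$, $fD=-f''+2xf'+4f$ and $\phi=xe^{x^2}$, condition (P) holds but $\phi(0)=0$.

Call $K$ *elementary* if it has a basis $h_ir_i$ with $r_i\in\mathcal P$, where each $h_i$ is either $e^{\kappa_ix}$ or $(x-z_i)^{\gamma_i}$ with $z_i\notin I$.

**Theorem 2.** *If $K$ is elementary, then* (E) *holds with $\mathcal E=0$ for a suitable good $\eta$. If in addition both endpoints are tame, the following are equivalent:*

1. *all eigenvalues of all $\Lambda_n$ are nonnegative;*
2. *all $\widehat P_n$ are square integrable for $\widehat W$;*
3. *the $\widehat P_n$ form a complete orthogonal system in $L^2(\widehat W)$.*

*For $I=\mathbb R$, these are also equivalent to $\det\Phi$ having no real zero.*

**Theorem 3.** *Let $W$ and $\widehat W$ be smooth weights on $I$ such that $e^{\varepsilon|x|}(W+\widehat W)$ is integrable for some $\varepsilon>0$. Let $L$ be an operator of order $k\ge1$ with polynomial coefficients, whose leading coefficient $\Upsilon$ is invertible on $I$. If the $P_nL$ are mutually orthogonal for $\widehat W$, then $(W,LL^\dagger,\ker L)$ is a Darboux datum, $L=A\Upsilon$, and $\widehat W=\Upsilon^{-1}R(\Upsilon^{-1})^*$.*

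## 3. Two lemmas

The first lemma shows that exponential decay, and hence density of polynomials, follows from (i).

We use the Hukuhara–Turrittin theorem in the following form ([W, Theorem 19.1]; see [PS, Chapter 3] for uniqueness of the exponential parts). Let $S$ be a rational matrix function. For large $x>0$, the system $Y'=SY$ has a fundamental matrix $Y=Z(x)\operatorname{diag}(e^{q_j(x)})$, where $Z$ and $Z^{-1}$ grow at most polynomially. The $q_j$ are polynomials in some root $x^{1/s}$, without constant term. They are permuted by the substitution $x^{1/s}\mapsto e^{2\pi i/s}x^{1/s}$.

**Lemma 4.** *Assume* (i), *and let $\mathcal W$ be the $\mathbb C(x)$-span of the entries of $W$.*

1. *$W$ is real-analytic, and $\mathcal W$ is closed under differentiation.*
2. *Every $h\in\mathcal W$ is $O(|x-e|^{-M})$ at a finite endpoint $e$ and $O(e^{-c|x|})$ at an infinite endpoint, for some $M,c>0$.*
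3. *Let $\zeta\ne0$ be a real polynomial, $u\in\zeta^{-1}\mathcal P$ and $g\in L^2(R)$. If $\int(u-g)Rv^*=0$ for all $v\in\zeta\mathcal P$, then $u=g$ almost everywhere. In particular, $\zeta\mathcal P$ is dense in $L^2(R)$. The same holds with $W$ in place of $R$.*

*Proof.* (1) Comparing the two highest coefficients in $D^\dagger=D$ gives
$$R'=SR+RS^*,\qquad S=\tfrac1{2k}F_{2k-1}F_{2k}^{-1}.$$
The matrix $S$ is rational and has no pole in $I$. Since $W=(-1)^kF_{2k}^{-1}R$, part (1) follows.

(2) For large $M$, the derivative of $(x-e)^Mh$ is a combination of entries of $W$ with coefficients bounded near $e$. It is therefore integrable near $e$, and $(x-e)^Mh$ is bounded there.

Now consider the endpoint $+\infty$; the case $-\infty$ follows by reflection. With $Y$ as above we have $(Y^{-1}R(Y^{-1})^*)'=0$, so $R=YCY^*$ with a constant $C>0$. Up to polynomial factors, $\operatorname{tr}R$ is therefore bounded above and below by $\sum_je^{2\operatorname{Re}q_j}$.

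Each $\operatorname{Re}q_j$ either vanishes identically or tends to $\pm\infty$. Since $R$ has finite moments, every $\operatorname{Re}q_j$ tends to $-\infty$.

The average of the $s$ conjugates of $q_j$ is the part of $q_j$ consisting of integer powers of $x$. Its real part also tends to $-\infty$, so it is nonzero. Hence the leading term of $\operatorname{Re}q_j$ has exponent at least $1$, and its coefficient is negative. Thus $R=O(e^{-cx})$, which proves (2).

(3) By (2) and Cauchy–Schwarz, $h=\zeta(u-g)R$ satisfies $e^{\varepsilon|x|}h\in L^1(I)$ for some $\varepsilon>0$. All moments of $h$ vanish. Its Fourier transform is analytic in a strip and has zero Taylor series at $0$. Hence $h=0$. Taking $u=0$ gives density. ∎

**Lemma 5.** *Assume* (i) *and* (ii). *Then $\det\Phi\not\equiv0$ and $D=AA^\dagger$. The coefficients of $B=A^\dagger$ are polynomial expressions in $x$, the entries of the $a_j$, and their derivatives.*

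*Proof.* Suppose $\det\Phi\equiv0$. Take a subinterval on which $\Phi$ has constant rank, and any smooth row $c(x)$ with $c\Phi=0$ there. Fix $x_0$ in this subinterval, and put $f=c(x_0)\phi$ and $g=c'(x_0)\phi$. Both lie in $K$. For $j<k$,
$$f^{(j)}(x_0)=0,\qquad g^{(j)}(x_0)=-f^{(j+1)}(x_0).$$
Only one term of the concomitant survives at $x_0$, giving
$$0=\{f,g\}_D(x_0)=\big(f^{(k)}R(f^{(k)})^*\big)(x_0).$$
Thus $f^{(k)}(x_0)=0$, and so $c'(x_0)\Phi(x_0)=0$.

The smooth sections of the left kernel of $\Phi$ are therefore closed under differentiation, so this kernel is a constant subspace. Then a nonzero seed vanishes on an interval. This contradicts uniqueness for the equation $fD=0$.

Since $A$ is monic, division gives $D=A\widetilde B+C$ with $C$ of order less than $k$. The coefficients of $\widetilde B$ have the form stated in the lemma. From $\phi C=0$ and $\det\Phi\not\equiv0$ we get $C=0$. The leading coefficient of $\widetilde B$ is $F_{2k}$, so that of $\widetilde B^\dagger$ is $(-1)^kWF_{2k}^*R^{-1}=\mathbf 1$.

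Let $J$ be an interval on which $\Phi$ is invertible, and let $v\in C_c^\infty(J)$. Solve $fA=v$ with $f=0$ to the left of $\operatorname{supp}v$. To the right of the support, $f$ equals some $f_0\in K$. For $g\in K$, (1) gives
$$\int_JvR(g\widetilde B^\dagger)^*=\int_J(v\widetilde B)Wg^*=\int_J(fD)Wg^*=\{f_0,g\}_D=0.$$
Hence the monic operator $\widetilde B^\dagger$ of order $k$ annihilates $K$, so it equals $A$. ∎

It follows that $\eta_0^M$ is good for large $M$. Indeed, if $v\in\eta_0^M\mathcal P$, then $vB$ is a polynomial. By Lemma 4, $\{p,v\}_A$ tends to zero at both endpoints and at every pole of $A$ in $I$. Integrating (1) between consecutive such points gives (3).

## 4. Proof of Theorem 1

Multiplication by $\Upsilon$ is unitary from $L^2(R)$ onto $L^2(\widehat W)$, so we work in $L^2(R)$. Square integrability of the $\widehat P_n$ is the condition
$$\mathcal PA\subset L^2(R).\tag{L}$$

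**Step 1: (P) and (E) imply (L).** Let $p\in\mathcal P$ and $v\in\eta\mathcal P$. Apply (3), then Cauchy–Schwarz for the nonnegative form $\langle pD,q\rangle_W$, and then $\delta\ge0$:
$$\Big|\int_I(pA)Rv^*\Big|^2=|\langle p,p_vD\rangle_W|^2\le\langle pD,p\rangle_W\langle p_vD,p_v\rangle_W\le\langle pD,p\rangle_W\|v\|_R^2.$$
By the Riesz representation theorem, some $g\in L^2(R)$ satisfies $\int(pA-g)Rv^*=0$ for all $v\in\eta\mathcal P$. Lemma 4(3) gives $pA=g$. Thus $pA\in L^2(R)$.

**Step 2: consequences of (L).** A polynomial multiple of a rational function in $L^2(R)$ is again in $L^2(R)$. Applying $A$ successively to $\mathbf 1,x\mathbf 1,\dots,x^k\mathbf 1$ shows that $\mathcal PA$ generates the module $\mathcal M$. Hence $\mathcal M\subset L^2(R)$.

Since $R$ is continuous and positive definite, no element of $\mathcal M$ has a pole in $I$. So $\Phi$ solves a first-order linear system without singularities in $I$. Its determinant is not identically zero, so it vanishes nowhere in $I$.

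For a minimal gauge, $\mathcal P\Upsilon^{-1}=\mathcal M$. Thus $\Upsilon$ is invertible on $I$, and $\widehat W$ is analytic, positive definite and has finite moments.

Next, (1) gives
$$\langle pA,qA\rangle_R=\langle p,qD\rangle_W+\beta(p,q),\qquad\beta(p,q)=\{p,qA\}_A\Big|_a^b.\tag{5}$$
Both endpoint limits are finite, because the derivative of $\{p,qA\}_A$ is integrable. So under (L), condition (B) says that $\beta=0$.

**Step 3: under (L), orthogonality is equivalent to (B).** If $\beta=0$, then (5) gives orthogonality and the norms $H_n\Lambda_n^*$.

Conversely, assume orthogonality and fix $q\in\mathbb C^NP_n$. By (5), $\beta(\cdot,q)$ vanishes on $\mathbb C^NP_m$ for $m\ne n$. Hence $\beta(p,q)=\langle p,r\rangle_W$ for some $r\in\mathbb C^NP_n$ and all $p\in\mathcal P$.

By Lemma 4(2), $\beta(\cdot,q)$ also vanishes on $\eta_0^M\mathcal P$ for large $M$. This space is dense in $L^2(W)$, so $r=0$.

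**Step 4: under (L), the limit at a tame endpoint $e$ is zero.** The function $\{p,qA\}_A$ lies in $\mathcal W$ and has a finite limit at $e$. If $e$ is infinite, Lemma 4(2) applies.

In the case of nonintegral exponents, every nonzero element of $\mathcal W$ is asymptotic to $c|x-e|^\gamma$ with $c\neq0$ and $\gamma\notin\mathbb Z$. A finite limit must then be zero.

Finally, let $k=1$ and let $W$ be meromorphic at $e$. For $r\in\mathcal P$,
$$\{(x-e)r,r\}_D=(x-e)\{r,r\}_D-rRr^*.$$
By (1) and symmetry, the left side has equal limits at the two endpoints. Also $\{r,r\}_D$ has a finite limit at $e$. Choose $r$ with $r(e)$ arbitrary, vanishing to high order at the other endpoint if that endpoint is finite. It follows that $R(x)\to0$ as $x\to e$.

For $u=qA$, the function $uRu^*$ is meromorphic at $e$ and integrable, hence bounded near $e$. By Cauchy–Schwarz, $\{p,u\}_A=pRu^*\to0$.

**Step 5: (L) and (B) imply (P), (E) and (c).** By (5), $\langle pD,p\rangle_W=\|pA\|_R^2$. This gives (P) and $\ker D\cap\mathcal P\subset K$.

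Each $e_v$ lies in $\mathcal M\subset L^2(R)$, and
$$\langle pA,e_v\rangle_R=\langle p,vB\rangle_W-\langle p,p_vD\rangle_W=0.$$
Hence $\delta(e_v,e_w)=\langle e_v,w\rangle_R=\langle e_v,e_w\rangle_R$, which proves (E). We also obtain the orthogonal decomposition
$$\mathcal U:=\mathcal PA+\eta\mathcal P=\mathcal PA\oplus\mathcal E.$$
By Lemma 4(3), $\mathcal U$ is dense. Since $\mathcal E$ is finite-dimensional, $\mathcal E=(\mathcal PA)^\perp$. In particular, $\mathcal E$ and $\mathcal U$ do not depend on the good polynomial $\eta$.

Finally,
$$(\eta\det\Upsilon)\mathcal P\subset\mathcal U\Upsilon\subset\mathcal M\Upsilon\subset\mathcal P.$$
Since $\widehat{\mathcal U}=\mathcal U\Upsilon$, Steps 1–5 prove (a), (b) and (c).

**Step 6: proof of (d).** The operator $TA$ annihilates $K$. Division as in Lemma 5 gives $TA=AT_1$. Here $T_1$ is rational, has the order of $T$, and has poles only at poles of $A$. Put $\widehat T=\Upsilon^{-1}T_1\Upsilon$. Then $\widehat P_n\widehat T=\Gamma_n\widehat P_n$.

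We have $AT_1B=TD=DT=ABT$. Cancelling the monic factor $A$ gives $T_1B=BT$. Taking formal adjoints gives $AT_1^\dagger=TA=AT_1$, so $T_1^\dagger=T_1$.

Let $\eta_1=(\eta\eta_0)^M$ with $M$ large. Then $(\eta_1\mathcal P)T_1\subset\eta\mathcal P$. By Step 5, $\mathcal U=\mathcal PA+\eta_1\mathcal P$. So $T_1$ preserves $\mathcal U$.

For $u\in\mathcal U\subset\eta^{-1}\mathcal P$ and $v\in\eta_1\mathcal P$, Lemma 4(2) shows that $\{u,v\}_{T_1}$ tends to zero at both endpoints. Hence $\langle uT_1,v\rangle_R=\langle u,vT_1\rangle_R$. On $\mathcal PA$, (5) gives
$$\langle pAT_1,qA\rangle_R=\langle pT,qD\rangle_W=\langle p,qTD\rangle_W=\langle pA,qAT_1\rangle_R.$$
Thus $T_1$ is symmetric on $\mathcal U$. It preserves each space $\mathbb C^NP_nA$, and therefore also $\mathcal E$.

Diagonalizing $T_1$ on these mutually orthogonal finite-dimensional spaces gives an orthonormal eigenbasis of $L^2(R)$ inside $\mathcal U$. Essential self-adjointness follows. ∎

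## 5. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Using the basis $h_ir_i$, write $\Phi=\operatorname{diag}(h_i)\widetilde\Phi$ with $\widetilde\Phi$ rational. The same factor comes out of $\phi^{(k)}$, so (iii) is automatic for elementary seeds.

We first show that $\eta\mathcal P\subset\mathcal PA$ for some good $\eta$. By variation of constants, $f=c(x)\phi$ solves $fA=v$ whenever $c'\Phi=(0,\dots,0,v)$.

Choose a good $\eta$ that clears the denominators of $\widetilde\Phi^{-1}$ and vanishes to high order at each $z_i$. For $v\in\eta\mathcal P$, the equations become $c_i'=s_i/h_i$ with polynomials $s_i$.

Each equation has a solution $c_i=t_i/h_i$ with $t_i$ a polynomial. For an exponential $h_i$ this is standard. For a power, expand $s_i$ around $z_i$ and integrate termwise; the high order of vanishing excludes a logarithm. Then $f=\sum t_ir_i\in\mathcal P$, as required.

Now let $p\in\ker D\cap\mathcal P$. For $v=qA\in\eta\mathcal P$, (3) gives
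$$\int(pA)Rv^*=\langle p,qD\rangle_W=0.$$
By Lemma 4(3), $pA=0$, so $p\in K$. For $v=qA$ we may take $p_v=q$, so $\mathcal E=0$. This proves (E).

The equivalence of 1, 2 and 3 now follows from Theorem 1. These conditions exclude zeros of $\det\Phi$ in $I$ by Theorem 1(b). Conversely, if $I=\mathbb R$ and $\det\Phi$ has no real zero, then $A$ has no real pole and (L) holds. ∎

*Proof of Theorem 3.* Put $\Lambda_n=\langle P_nL,P_nL\rangle_{\widehat W}H_n^{-1}$. Define a linear map $\mathbf D$ on $\mathcal P$ by $cP_n\mapsto c\Lambda_nP_n$ for $c\in\mathbb C^N$. By orthogonality,
$$\langle p\mathbf D,q\rangle_W=\langle pL,qL\rangle_{\widehat W}\qquad(p,q\in\mathcal P).$$

Fix $p$, and consider the distribution
$$g\mapsto\langle gL,pL\rangle_{\widehat W}-\langle g,p\mathbf D\rangle_W.$$
It is a finite sum of derivatives of measures with an exponential moment, and it annihilates polynomials. Its Fourier transform therefore vanishes, as in Lemma 4(3). Testing against $g\in C_c^\infty(I)$ gives $pLL^\dagger=p\mathbf D$.

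Thus $D=LL^\dagger$ preserves $\mathcal P$. Applying it to $\mathbf 1,x\mathbf 1,\dots$ shows that its coefficients are polynomials. So $D$ is a symmetric element of $\mathcal D(W)$. Its leading coefficient gives $R=\Upsilon\widehat W\Upsilon^*>0$.

The space $\ker L$ has dimension $kN$. For $f,g\in\ker L$, (2) gives
$$\{f,g\}_D=\{fL,g\}_{L^\dagger}+\{f,gL\}_L=0.$$
Finally, $A=L\Upsilon^{-1}$ is rational. ∎

## 6. Applications

Suppose $T^\dagger=T$, $fT=\lambda f$ and $gT=\mu g$, with $\lambda,\mu$ real. Then (2) gives
$$\{f,g\}_{T^j}=\Big(\sum_{i<j}\lambda^i\mu^{j-1-i}\Big)\{f,g\}_T.\tag{6}$$

### 6.1 Any number of seeds with scalar eigenvalues

**Corollary 6.** *Let $T\in\mathcal D(W)$ be symmetric of order two, with leading coefficient $F$ satisfying $FW>0$. Let $\lambda_1,\dots,\lambda_k$ be distinct real numbers. Let $\phi_i$ be $N\times N$ matrix functions with linearly independent rows such that*
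$$\phi_iT=\lambda_i\phi_i,\qquad \{\phi_i,\phi_i\}_T=0.$$
*Let $K$ be the span of all their rows, and assume* (iii). *Then Theorems 1 and 2 apply, with*
$$D=\prod_i(\lambda_i-T),\qquad R=F^kW,\qquad\Lambda_n=\prod_i(\lambda_i-\Gamma_n).$$

*Proof.* The weight $W$ is analytic by Lemma 4 applied to $-T$. The matrix $W^{-1/2}FW^{1/2}$ is positive definite, so $F^kW>0$.

Put $\pi(z)=\prod_i(\lambda_i-z)$. By (6), $\{\phi_i,\phi_j\}_D$ is $\{\phi_i,\phi_j\}_T$ times the divided difference of $\pi$ at $\lambda_i,\lambda_j$. The first factor vanishes for $i=j$, and the second for $i\ne j$. ∎

**Comparison with [KMR].** Their hypotheses give the case $k=1$. Positivity of their $\widehat W$ gives $FW>0$, and [KMR, Lemma 4.3] says that $\{\phi,\phi\}_T=0$. Their moment assumption gives (L), and their boundary condition gives (B).

Theorem 1 therefore recovers their orthogonality relations and eigenvalue equation. Since $T_1=\lambda-BA$, it also shows that the possible defect in [KMR, Proposition 5.3] is always spanned by at most $N$ polynomial eigenfunctions with eigenvalue $\lambda$.

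For their Laguerre weight $W_\mu^{(\alpha,\nu)}$ we obtain the exact range of parameters.

**Corollary 7.** *Let $\nu>0$ be nonintegral. Take the seeds $\phi_{m_1},\dots,\phi_{m_k}$ of* [KMR, Proposition 9.2], *with distinct $m_i\in\mathbb N_0$. The resulting $\widehat P_n$ form a complete orthogonal system if and only if $\nu>\max_im_i-1$.*

*Proof.* We use these facts from [KMR, §§8, 9, 11]:

- $W$ is $x^\nu e^{-x}$ times a matrix polynomial;
- row $j$ of $\phi_m$ is $x^{-\nu-j}$ times a polynomial, and $\phi_mT=(\alpha-m)\phi_m$;
- $\Gamma_n$ has eigenvalues $\alpha-\nu-n-j$, for $1\le j\le N$.

So the endpoints are tame and the seeds are elementary. The constant $\{\phi_m,\phi_m\}_T$ tends to zero at infinity, so it vanishes.

Condition (P) reads $\prod_i(\ell+\nu-m_i)\ge0$ for all integers $\ell\ge1$. Put $M=\max_i m_i$. If $\nu>M-1$, every factor is positive. Otherwise some $\ell\ge1$ has $M-1<\ell+\nu<M$, and exactly one factor is negative. Apply Theorem 2. ∎

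### 6.2 Seeds with matrix eigenvalues

Let $\Pi(z)=z^kG+\cdots$ be a matrix polynomial with Hermitian coefficients and $G>0$. Assume that its left kernels satisfy
$$\sum_{m\in\mathbb N_0}\dim\ker\Pi(m)=kN.\tag{7}$$
Choose bases of these kernels. This gives rows $v_1,\dots,v_{kN}$ and integers $m_i$ with $v_i\Pi(m_i)=0$.

For example, let $X,Y$ be Hermitian matrices with spectra in $\mathbb N_0$ and $Y-X>0$. They need not commute. Put
$$\Pi_{X,Y}(z)=(z-X)(Y-X)^{-1}(z-Y)=(z-Y)(Y-X)^{-1}(z-X).$$
Its kernel at $m$ contains the $m$-eigenspaces of $X$ and $Y$, and these intersect trivially. Since $\det\Pi_{X,Y}$ has degree $2N$, the kernel equals their sum, and (7) holds.

**Theorem 8.** *Let $\Pi$ be as above.*

**(a) Matrix Krein–Adler theorem.** *Let $h_m$ be the Hermite polynomials, and let $\phi$ have rows $h_{m_i}v_i$. Then $\det\Phi$ has no real zero if and only if $\Pi(n)\ge0$ for all $n\in\mathbb N_0$. In that case the $\widehat P_n$ obtained from $W=e^{-x^2}\mathbf 1$ form a complete orthogonal system of eigenfunctions of a second-order operator.*

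*For $\Pi_{X,Y}$ the condition is $y_j=x_j+1$ for all $j$, where $x_j$ and $y_j$ are the eigenvalues of $X$ and $Y$ in increasing order.*

**(b) Laguerre families.** *Let $\alpha>-1$ and $W=x^\alpha e^{-x}\mathbf 1$, and let $\phi$ have rows $e^xL_{m_i}^{(\alpha)}(-x)v_i$. Then $\Omega=e^{-kNx}\det\Phi$ is a polynomial of degree $d=\sum_i m_i-N\binom k2$ with no zero in $[0,\infty)$.*

*For $\Upsilon=\Omega\mathbf 1$, the polynomial $\widehat P_n$ has degree $n+d$ and an invertible leading coefficient. The $\widehat P_n$ are complete, are eigenfunctions of a second-order operator $\widehat T$, and satisfy*
$$\int_0^\infty\widehat P_nG\widehat P_m^*\,\frac{x^{\alpha+k}e^{-x}}{|\Omega|^2}\,dx=\delta_{nm}\,n!\,\Gamma(n+\alpha+1)\,(-1)^k\Pi(-n-\alpha-1).$$

**(c) Indecomposability.** *For all $N\ge2$, $k\ge2$ and $\alpha>-1$, part* (b) *contains a family of operators $\widehat T$ with $(N-1)^2$ real parameters modulo conjugation by rational matrix functions. No such conjugation makes any of them block diagonal.*

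*Proof.* In (a), take
$$fT=-\tfrac12f''+xf',\qquad D=\Pi(T),\qquad f_m=h_m,$$
so that $f_mT=mf_m$. In (b), take
$$fT=-xf''-(\alpha+1-x)f',\qquad D=(-1)^k\Pi(-T-\alpha-1),\qquad f_m=e^xL_m^{(\alpha)}(-x),$$
so that $f_mT=-(m+\alpha+1)f_m$.

In both cases $P_nT=nP_n$, and $D$ is symmetric, commutes with $T$ and annihilates the seeds. We have $R=2^{-k}e^{-x^2}G$ in (a) and $R=x^{\alpha+k}e^{-x}G$ in (b).

By (6), for $m_i\ne m_j$ the concomitant $\{f_{m_i}v_i,f_{m_j}v_j\}_D$ is a multiple of
$$v_i\big(\Pi(m_i)-\Pi(m_j)\big)v_j^*=0.$$
For $m_i=m_j$ it is a multiple of the Wronskian of the real function $f_{m_i}$ with itself, which is zero. So in both cases we have a Darboux datum with $K$ elementary and invariant under $T$.

**(a)** Here $\Lambda_n=\Pi(n)$, so the first assertions follow from Theorem 2 and Theorem 1(d).

For $\Pi_{X,Y}$ and real $z$, the matrix
$$\begin{pmatrix}X-z&z-X\\z-X&X-Y\end{pmatrix}$$
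is congruent both to $\Pi_{X,Y}(z)\oplus(X-Y)$ and to $(X-z)\oplus(z-Y)$. By the min–max principle, $x_j<y_j$. So the number of negative eigenvalues of $\Pi_{X,Y}(z)$ is
$$\#\{j:x_j<z\}+\#\{j:y_j>z\}-N=\#\{j:x_j<z<y_j\}.$$
This vanishes at every nonnegative integer exactly when $y_j=x_j+1$ for all $j$.

**(b)** By (7), all zeros of $\det\Pi$ are nonnegative. Hence $(-1)^k\Pi(z)>0$ for $z<0$. Since $\Lambda_n=(-1)^k\Pi(-n-\alpha-1)$, condition (P) holds. Condition (E) holds with $\mathcal E=0$ by Theorem 2.

The rows $(v_i,m_iv_i,\dots,m_i^{k-1}v_i)$ are eigenvectors of a block companion matrix of $\Pi$, with eigenvalues $m_i$. Those with the same eigenvalue are independent, so together they form an invertible matrix. This matrix stays invertible if each power $m^r$ is replaced by a polynomial in $m$ of exact degree $r$. We apply this at $0$ and at infinity.

At $0$, Kummer's transformation gives
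$$\frac{f_m^{(r)}(0)}{f_m(0)}=\frac{(m+\alpha+1)_r}{(\alpha+1)_r}.$$
Hence $\det\Phi(0)\ne0$, and $A$ is regular at $0$. The concomitant $\{p,qA\}_A$ involves at most $k-1$ derivatives of $R$, so it is $O(x^{\alpha+1})$ at $0$. It also vanishes at infinity, so (B) holds. Theorem 1 now gives the absence of zeros, the orthogonality relations, completeness and the eigenvalue equation.

At infinity, put $\psi=e^{-x}\phi$. Then $\Omega=\det(\psi,\dots,\psi^{(k-1)})$. Up to a nonzero constant depending only on $i$, row $i$ of $\psi^{(r)}$ is
$$x^{m_i-r}\big(m_i(m_i-1)\cdots(m_i-r+1)\,v_i+O(1/x)\big).$$
So $\deg\Omega=d$, and the monic operator $\widetilde A$ annihilating $\psi$ has coefficients $\widetilde a_r=O(x^{r-k})$. By Cramer's rule, each $\Omega\widetilde a_r$ is a polynomial.

Since $fA=e^x\big((e^{-x}f)\widetilde A\big)$, the matrix $\Omega\mathbf 1$ is a gauge, and
$$Q_n:=P_nA=(-1)^kx^n\big(\mathbf 1+O(1/x)\big).\tag{8}$$
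This gives the degrees and leading coefficients.

**(c)** Comparing the two highest coefficients in $TA=AT_1$ gives
$$fT_1=-xf''-(\alpha+k+1-x)f'+fV(x),$$
with $V$ rational. From $Q_0T_1=0$ and (8) we get $V=O(1/x)$. Consequently, every nonzero rational solution of $uT_1=nu$ has degree exactly $n$ at infinity.

Let $T_1^\circ$ come from a second polynomial $\Pi^\circ$, with the same $k$ and $\alpha$. Suppose $T_1S=ST_1^\circ$ for a rational matrix function $S$. The first-order coefficients give $S'=0$.

Then $Q_nS-SQ_n^\circ$ solves $uT_1^\circ=nu$, and it is $O(x^{n-1})$ by (8). So it is zero for every $n$. Hence $AS=SA^\circ$ and $KS\subset K^\circ$. Since $S$ commutes with $T$, we obtain
$$(\ker\Pi(m))S\subset\ker\Pi^\circ(m)\qquad(m\in\mathbb N_0).\tag{9}$$

Take $X=\operatorname{diag}(1,\dots,N)$. Let $Y$ be Hermitian with eigenvalues $N+1,\dots,2N$ and with no zero entry. Put
$$\Pi(z)=\Pi_{X,Y}(z)\prod_{j=1}^{k-2}(z-2N-j).$$
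For two such matrices $Y$ and $Y^\circ$, (9) says that $XS=SX$ and $YS=SY^\circ$. In particular, $S$ is diagonal.

If $Y=Y^\circ$, then $S$ is scalar. So no nontrivial rational projection commutes with $T_1$, and $\widehat T$ cannot be conjugated to block diagonal form.

In general, if $S$ is invertible, then $S^{-1}YS$ is Hermitian, which forces all diagonal entries of $S$ to have the same modulus. Thus two of these operators are conjugate exactly when $Y$ and $Y^\circ$ are conjugate by a diagonal unitary matrix.

The matrices $Y$ form a dense open subset of a unitary orbit of dimension $N^2-N$. The diagonal unitaries modulo scalars act freely on this subset and form a torus of dimension $N-1$. This leaves $(N-1)^2$ parameters. ∎
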